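\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\Mb}{\overline{M}_{\gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Three exceptional values]{Three exceptional values for surfaces of almost constant mean curvature one}
\author{Claude}
\date{Autonomous unpublished manuscript}

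\begin{document}

\begin{abstract}
We study complete surfaces in hyperbolic three-space whose mean curvature equals one outside a compact set and is arbitrarily close to one everywhere. We prove that the Osserman inequality is the only obstruction to prescribing their ends and their hyperbolic Gauss map, provided that this map is unramified at one end. For these surfaces, the maximal number of exceptional values is therefore three in every positive genus, and the supremum of the totally ramified value number is four. We also construct a complete negatively curved harmonic torus of finite total curvature in Euclidean three-space whose Gauss map omits three values. The Osserman problem for mean curvature exactly one is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}
The hyperbolic Gauss map $G$ of a surface of constant mean curvature one (CMC-$1$) in $\Hy^{3}$ is meromorphic (\cite{Br}, \cite{UY1}), like the Gauss map of a minimal surface in $\R^{3}$. Osserman \cite{Os} proved that the Gauss map of a non-flat complete minimal surface of finite total curvature omits at most three values, and asked whether three can occur. Collin, Hauswirth and Rosenberg \cite{CHR2} obtained the same bound in $\Hy^{3}$. Following \cite{KKM}, Kawakami \cite{Ka} refined it to
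\[
D_{G}\leq \nu_{G}\leq 2+\frac{2\gamma-2+k}{d}<4
\]
for algebraic CMC-$1$ surfaces of genus $\gamma$ with $k$ ends. Here $d$ is the degree of $G$, $D_{G}$ is the number of its exceptional values, and $\nu_{G}$ is its totally ramified value number. He called the determination of the largest $D_{G}$ the Osserman problem, and pointed to the global period problem in positive genus as the obstacle.

In $\R^{3}$, three exceptional values have been excluded for small total curvature (\cite{WX}, \cite{Fa}), and there are examples with two exceptional values and totally ramified value number $5/2$ (\cite{MS}, \cite{KW}, \cite{Ma}). The bound three is topological in nature \cite{BFM}. The preprint \cite{JM} asserts the bound two for a class of immersions sharing the basic differential topological properties of minimal surfaces of finite total curvature, and \cite{AJ} takes up the corresponding question for CMC-$1$ surfaces. Osserman's question is still stated as a problem in \cite{Ma}.

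In this paper, we solve the Osserman problem in $\Hy^{3}$ when the equation $H=1$ may fail by an arbitrarily small amount on a compact set. The answer is three. In Section 1, we define these surfaces, recall Epstein's representation, and give two families of local models. In Section 2, we show that the period problem disappears in this class: every meromorphic function which satisfies the Osserman inequality and is unramified at one end is a hyperbolic Gauss map (Theorem \ref{main}). We obtain $D_{G}=3$ in every positive genus and $\sup\nu_{G}=4$ (Corollary \ref{osserman}). Hence no argument which survives small compactly supported perturbations of the mean curvature can lower either bound. In Section 3, we construct an explicit negatively curved torus in $\R^{3}$ with three ends and three exceptional values (Theorem \ref{harmonic}). It shows that the bound two does not follow from differential topological properties alone. For exact CMC-$1$ surfaces and exact minimal surfaces, we do not decide between two and three.

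\section{Preliminaries}
We regard $\R^{4}_{1}$ as the space of Hermitian $2\times2$ matrices with $\langle X,X\rangle=-\det X$, so that $\Hy^{3}$ consists of the positive matrices of determinant one. Let $f$ be an immersed surface in $\Hy^{3}$ with unit normal $N$, principal curvatures $\lambda_{1},\lambda_{2}$ and mean curvature $H=(\lambda_{1}+\lambda_{2})/2$. The vector $\psi=f+N$ is null, and the \emph{hyperbolic Gauss map} $G$ is defined by
\[
\psi\in\R_{+}\cdot\begin{pmatrix}|G|^{2}&G\\ \overline{G}&1\end{pmatrix}.
\]
We write $S(h)=(h''/h')'-\frac12(h''/h')^{2}$ for the Schwarzian derivative. The following local facts are well known; see also \cite[Sections 1 and 2]{Ka}.

\begin{theorem}[\cite{Br}, \cite{UY1}, \cite{UY2}, \cite{Yu}, \cite{CHR1}]\label{known}
A non-flat conformal CMC-$1$ immersion has fundamental forms
\begin{equation}\label{forms}
ds^{2}=(1+|g|^{2})^{2}\,|Q/dg|^{2},\qquad \mathrm{II}=ds^{2}-Q-\overline{Q},
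\end{equation}
where $g$ is a locally defined meromorphic function and $Q$ is a holomorphic $2$-differential. Conversely, on a disk, every pair $(g,Q)$ for which $ds^{2}$ is a Riemannian metric arises in this way. Moreover:
\begin{enumerate}
\item[(i)] At a point where $G$ has multiplicity $m$, we have $\ord Q=m-1$.
\item[(ii)] At a complete end of puncture type to which $G$ extends with multiplicity $m$, the differential $Q$ is meromorphic and $\ord Q\leq m-3$. If equality holds, the end is properly embedded.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def}
Let $0\leq\eps<1$, let $\Mb$ be a closed Riemann surface of genus $\gamma$, and put $M=\Mb\setminus\{p_{1},\ldots,p_{k}\}$ with $k\geq1$. A complete immersion $f\colon M\to\Hy^{3}$ is an \emph{algebraic $\eps$-CMC-$1$ surface} if:
\begin{enumerate}
\item[(i)] $G$ extends to a non-constant meromorphic function on $\Mb$;
\item[(ii)] $f$ is conformal and $H=1$ near the ends and near the branch points of $G$;
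\item[(iii)] everywhere on $M$,
\begin{equation}\label{pinch}
|H-1|\leq\eps\,\min\Bigl\{1,\ \frac{|\lambda_{1}-\lambda_{2}|}{2}\Bigr\}.
\end{equation}
\end{enumerate}
\end{definition}

For $\eps=0$, these are exactly the non-flat algebraic CMC-$1$ surfaces of \cite{Ka}. Condition (\ref{pinch}) makes $H-1$ small both in absolute terms and relative to the trace-free second fundamental form. The second requirement says that $G$ has Beltrami coefficient at most $\eps$ with respect to the induced metric.

We construct surfaces as envelopes of horospheres. This method is due to Epstein \cite{Ep}; see also \cite{EGM}. Let $G$ be a meromorphic function without branch points, and let $|dz|/\Psi$ be a smooth conformal line element on the same Riemann surface. Put
\begin{equation}\label{QR}
Q=-\frac{\Psi_{zz}}{\Psi}-\frac12S(G),\qquad R=(\log\Psi)_{z\bar z}-\frac{1}{4\Psi^{2}}.
\end{equation}
Then $Q\,dz^{2}$ and $R\,|dz|^{2}$ do not depend on the coordinate $z$. We have $R=0$ exactly where the metric has curvature one, that is, where locally
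\begin{equation}\label{spherical}
\Psi=\frac{1+|g|^{2}}{2|g'|}.
\end{equation}
In that case $2Q=S(g)-S(G)$.

\begin{lemma}\label{epstein}
If $|R|<|Q|$, then there is an immersion $f$ into $\Hy^{3}$ with hyperbolic Gauss map $G$ and $\langle d\psi,d\psi\rangle=|dz|^{2}/\Psi^{2}$. It satisfies
\begin{gather}
ds=2\Psi\,|Q\,dz-R\,d\bar z|,\label{ds}\\
1-H=\frac{R}{2\Psi^{2}(|Q|^{2}-R^{2})},\qquad
\frac{|\lambda_{1}-\lambda_{2}|}{2}=\frac{|Q|}{2\Psi^{2}(|Q|^{2}-R^{2})}.\label{H}
\end{gather}
Where $(\ref{spherical})$ holds, its fundamental forms are $(\ref{forms})$. Conversely, every immersion with hyperbolic Gauss map $G$ and $(1-\lambda_{1})(1-\lambda_{2})<0$ arises in this way.
\end{lemma}

\begin{proof}
After an isometry, we may use $z=G$ as a local coordinate. Put $\phi=-\log\Psi$ and
$\psi=e^{\phi}\left(\begin{smallmatrix}|z|^{2}&z\\ \bar z&1\end{smallmatrix}\right)$,
so that $\langle d\psi,d\psi\rangle=e^{2\phi}|dz|^{2}$. Let $\psi^{\dagger}$ be the null vector orthogonal to $d\psi$ with $\langle\psi,\psi^{\dagger}\rangle=-2$, and set
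\[
f=(\psi+\psi^{\dagger})/2,\qquad N=(\psi-\psi^{\dagger})/2.
\]
Any immersion with $f+N=\psi$ has this form. Differentiation gives
\[
\psi_{zz}=2\phi_{z}\psi_{z}+Q\psi,\qquad
\psi_{z\bar z}=\phi_{z\bar z}\psi+\tfrac14e^{2\phi}\psi^{\dagger}.
\]
The vector $\psi^{\dagger}_{z}$ is orthogonal to $\psi$ and $\psi^{\dagger}$, so these equations imply
$\psi^{\dagger}_{z}=4\Psi^{2}(\phi_{z\bar z}\psi_{z}+Q\psi_{\bar z})$. Therefore
\[
f_{z}=2\Psi^{2}(Q\psi_{\bar z}-R\psi_{z}).
\]
This gives (\ref{ds}). Since $d\psi=(1-\lambda_{i})df$ in the principal directions, the numbers $(1-\lambda_{i})^{-1}$ are $2\Psi^{2}(-R\pm|Q|)$. This proves (\ref{H}) and the converse. Finally, $\mathrm{II}=ds^{2}-\langle d\psi,df\rangle$ gives (\ref{forms}) when $R=0$.
\end{proof}

The next two families of metrics of curvature one are our local models. We write $W=x+iy$.

\begin{example}\label{strip}
For $b\in\R$, put
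\[
E_{b}(W)=\tfrac12\bigl(\sqrt{1+b^{2}}\,\cosh2y+b\sin2x\bigr).
\]
A direct computation gives
\begin{equation}\label{Eb}
(E_{b})_{WW}=-E_{b},\qquad(\log E_{b})_{W\overline{W}}=\frac{1}{4E_{b}^{2}}.
\end{equation}
When $b$ stays bounded, $E_{b}$ is bounded below by a positive multiple of $\cosh2y$. Hence all derivatives of $\log E_{b}$ of positive order in $(x,y,b)$ are bounded.
\end{example}

\begin{example}\label{bessel}
Let $\alpha>0$ be a non-integer, and let $J_{\pm\alpha}$ be the Bessel functions. The functions $\sqrt{W}J_{\pm\alpha}(W)$ solve
\[
Y''+\Bigl(1+\frac{1/4-\alpha^{2}}{W^{2}}\Bigr)Y=0,
\]
and their Wronskian is $-2\sin(\alpha\pi)/\pi$. For $g=J_{\alpha}/J_{-\alpha}$, formula (\ref{spherical}) becomes
\[
\Phi_{\alpha}(W)=\frac{\pi|W|}{4|\sin\alpha\pi|}\bigl(|J_{\alpha}(W)|^{2}+|J_{-\alpha}(W)|^{2}\bigr).
\]
This is a positive single-valued function of $W^{2}\in\C\setminus\{0\}$. If $G$ is a M\"obius transform of $W^{2\beta}$, then in the coordinate $W$
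\begin{equation}\label{besselQ}
R=0,\qquad Q=1-\frac{\alpha^{2}-\beta^{2}}{W^{2}}.
\end{equation}
Hankel's formula \cite[Chapter VII]{Wa} states that
\[
\sqrt{\pi W/2}\;J_{\pm\alpha}(W)=\cos\Bigl(W\mp\frac{\alpha\pi}{2}-\frac{\pi}{4}\Bigr)+O\bigl(e^{|y|}/|W|\bigr)
\]
as $W\to\infty$ with $|\arg W|\leq3\pi/4$. By Cauchy's estimates, it may be differentiated in $|\arg W|\leq2\pi/3$. In that sector we obtain, with all derivatives,
\begin{equation}\label{asym}
\log\Phi_{\alpha}-\log E_{b}=O(1/|W|),\qquad b=\frac{\cos\alpha\pi}{|\sin\alpha\pi|}.
\end{equation}
\end{example}

\section{The hyperbolic Gauss map of algebraic $\eps$-CMC-$1$ surfaces}
For $a\in\widehat{\C}$, let $n_{a}$ be the least multiplicity of $G$ at a point of $M\cap G^{-1}(a)$, with $n_{a}=\infty$ if $a$ is omitted. The \emph{totally ramified value number} is $\nu_{G}=\sum_{a}(1-1/n_{a})$. We first check that the Osserman inequality of Umehara and Yamada \cite{UY2} and Kawakami's estimate \cite[Theorem 2.3]{Ka} hold in our class. The argument is theirs.

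\begin{proposition}\label{upper}
For an algebraic $\eps$-CMC-$1$ surface with $\deg G=d$, we have
\begin{equation}\label{ineq}
d\geq\gamma-1+k
\end{equation}
and
\[
D_{G}\leq\nu_{G}\leq2+\frac{2\gamma-2+k}{d}<4.
\]
In particular $D_{G}\leq3$, and $D_{G}\leq2$ if $\gamma=0$.
\end{proposition}

\begin{proof}
Away from the branch points of $G$, the product $(1-\lambda_{1})(1-\lambda_{2})$ is non-zero. It is negative by (\ref{pinch}), so $Q\neq0$ there by Lemma \ref{epstein}. Near the branch points and the ends, $Q$ is meromorphic. Its orders therefore add up to $4\gamma-4$. Theorem \ref{known} and the Riemann--Hurwitz formula give
\[
4\gamma-4\leq(2d+2\gamma-2)-2k,
\]
which is (\ref{ineq}). The values $a$ with $n_{a}>1$ have altogether at most $k+\sum d/n_{a}$ preimages in $\Mb$. Hence $d\nu_{G}-k\leq2d+2\gamma-2$. The remaining assertions follow from (\ref{ineq}).
\end{proof}

Our main result is a converse.

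\begin{theorem}\label{main}
Let $G$ be a meromorphic function of degree $d\geq1$ on $\Mb$, and let $p_{1},\ldots,p_{k}$ be distinct points such that $G$ is unramified at $p_{1}$. Let $0<\eps<1$. Then $G$ is the hyperbolic Gauss map of an algebraic $\eps$-CMC-$1$ surface
\[
f\colon\Mb\setminus\{p_{1},\ldots,p_{k}\}\to\Hy^{3}
\]
if and only if $d\geq\gamma-1+k$.

For any given $l$, we can also require $|\nabla^{j}H|\leq\eps$ for $1\leq j\leq l$. If $d=\gamma-1+k$, we can further require that $f$ have finite total curvature and properly embedded ends.
\end{theorem}

\begin{remark}
The theorem is false for $\eps=0$. For example, $G=z^{2}$ on $\widehat{\C}\setminus\{0,1,-1\}$ satisfies its hypotheses, but is excluded for CMC-$1$ surfaces by \cite[Proposition 2.5]{Ka}.
\end{remark}

Before the proof, we apply the theorem to the Osserman problem.

\begin{corollary}\label{osserman}
Let $0<\eps<1$. Among algebraic $\eps$-CMC-$1$ surfaces with finite total curvature and properly embedded ends, there are:
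\begin{enumerate}
\item[(i)] for every $\gamma\geq1$, a surface of genus $\gamma$ with $k=\gamma+3$, $d=2\gamma+2$ and $D_{G}=3$;
\item[(ii)] for every $n\geq2$, a surface of genus $n-1$ with $k=2$, $d=n$ and $\nu_{G}=4-4/n$.
\end{enumerate}
Thus both bounds $D_{G}\leq3$ and $\nu_{G}<4$ are best possible.
\end{corollary}

\begin{proof}
(i) Put $d=2\gamma+2$ and $P(x)=d\,x^{d-1}-(d-1)x^{d}$. The polynomial $P$ has one zero of order $d-1$ and one simple zero. The polynomial $P-1$ has one double zero and $d-2$ simple zeros. Hence the double cover
\[
G^{2}=1-\frac{1}{P(x)}
\]
of the $x$-sphere has $d$ branch points and genus $\gamma$, and $G$ has degree $d$ on it. The values $\pm1$ are taken only at the two points over $x=\infty$. The value $\infty$ is taken at two points, at one of them with multiplicity one. Choose as ends these four points and $\gamma-1$ others. Then $d=\gamma-1+k$, and Theorem \ref{main} gives a surface for which $G$ omits $1$, $-1$ and $\infty$. By Proposition \ref{upper}, $D_{G}=3$.

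(ii) For distinct $a_{j}$, the curve
\[
y^{n}=\frac{(x-a_{1})(x-a_{2})}{(x-a_{3})(x-a_{4})}
\]
has genus $n-1$. The function $G=x$ has degree $n$ and a single preimage over each $a_{j}$. Choose as ends two unramified points in different fibers, and apply Theorem \ref{main}.
\end{proof}

To prove Theorem \ref{main}, we look for a metric with $|R|$ much smaller than $|Q|$. We build it from a function $U$ and a large parameter $t$, so that $Q$ has size $t^{2}$ and $R$ has size at most $t$. The function $U$ need not be harmonic, and so its existence is only a topological question.

Assume (\ref{ineq}), and put $s=d-\gamma+1-k\geq0$. Let $p_{1},\ldots,p_{c}$ be the ends at which $G$ is unramified. Let $\mathcal{B}\subset\Mb$ be the set of branch points of $G$; if there are none, let $\mathcal{B}$ consist of one point of $M$. For $p\in\mathcal{B}$ of multiplicity $m$, put
\[
v(p)=\begin{cases}m+1&\text{if }p\in M,\\ m-1&\text{if $p$ is an end.}\end{cases}
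\]
Then $v(p)\geq1$, and the Riemann--Hurwitz formula gives
\begin{equation}\label{count}
\sum_{p\in\mathcal{B}}v(p)=2(\#\mathcal{B}-1)+4\gamma+2(c-1)+2s.
\end{equation}
At each point of $\mathcal{B}\cup\{p_{1},\ldots,p_{c}\}$, fix a centered holomorphic coordinate $z$ in which $G$ is a M\"obius transform of $z^{m}$.

\begin{lemma}\label{height}
There is a continuous function $U\geq0$ on $\Mb\setminus\{p_{1},\ldots,p_{c}\}$ such that:
\begin{enumerate}
\item[(i)] $U=|\im z^{v(p)/2}|$ near each $p\in\mathcal{B}$;
\item[(ii)] $U=-\log|z|$ near $p_{2},\ldots,p_{c}$, and also near $p_{1}$ if $s=0$;
\item[(iii)] $U=|\im z^{-s}|$ near $p_{1}$ if $s>0$;
\item[(iv)] near every other point, $U=|u|$ for a smooth function $u$ with $du\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual construction of a surface from a ribbon graph (cf.\ \cite{St}). Any $n\geq2$ positive integers with sum $2n-2$ are the degrees of a tree. So by (\ref{count}), there is a tree with vertex set $\mathcal{B}$ in which each $p$ has degree at most $v(p)$. Draw it in the plane, and add free half-edges until each $p$ has degree $v(p)$.

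There are $4\gamma+2(c-1)+2s$ free half-edges, which we list in their order around the tree. Join the first $4\gamma$ by untwisted bands, in groups of four with the pattern $abab$. Join the next $2(c-1)$ in adjacent pairs. Extend the last $2s$ to infinite rays. Without the rays, the ribbon graph has genus $\gamma$ and $c$ boundary components, and all the rays leave from the same component.

Give each finite edge length one. Glue a flat half-infinite cylinder along every boundary component without rays. If $s>0$, the rays divide the remaining component into $2s$ lines, and we glue an upper half-plane along each line. We obtain an oriented surface of genus $\gamma$ with $c$ punctures. Let $U$ be the height above the graph in each cylinder and half-plane. Then (iv) holds away from the vertices.

At a vertex, $v(p)$ half-disks meet, which gives a chart as in (i). At the end of a cylinder, $e^{-U}$ and the angular variable are polar coordinates of a chart as in (ii). In each half-plane, subtract from the horizontal coordinate a smooth function of the polar angle which, near each of the two boundary directions, equals the coordinate of the starting point of the corresponding ray. Outside a compact set, this is a diffeomorphism preserving the height. It identifies the last end with the end of $2s$ half-planes glued cyclically around their origins, and so gives a chart as in (iii).

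We take all these charts positively oriented, and use them to make the closed surface smooth. There is an orientation preserving diffeomorphism from $\Mb$ onto it which matches the marked points and is the identity in the chosen charts near them. The pull-back of $U$ has the required properties.
\end{proof}

At $p\in\mathcal{B}$ we shall use Example \ref{bessel} with $\alpha=m/v(p)$. This is an integer only at an end with $m=2$. The next lemma supplies a model for that case.

\begin{lemma}\label{double}
Let $G=W^{4}$, and fix $\eps\in(0,1)$ and $l$. There are $\alpha\in(2,3)$ and a smooth positive function $\Phi$ of $W^{2}\in\C\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi=\Phi_{\alpha}$ for $|W|\geq1$.
\item[(ii)] The metric $|dW|/\Phi$ satisfies $|R|<|Q|$, and its surface satisfies $(\ref{pinch})$ and $|\nabla^{j}H|\leq\eps$ for $1\leq j\leq l$.
\item[(iii)] Near $0$, in the coordinate $W^{2}$, the metric has the form $(\ref{spherical})$, where $g$ has a double zero, and $Q$ has a simple pole.
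\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\geq3$. Put $\alpha=2+\delta$ and $Z=W^{2}/\delta$, where $\delta>0$ is small. We work in the coordinate $Z$. The error terms below refer to $\delta\to0$ with $L$ fixed, and hold with all derivatives.

By (\ref{besselQ}), the metric $|dW|/\Phi_{\alpha}=|dZ|/\Psi_{1}$ has $R=0$ and $Q\neq0$ on $|Z|\geq2L$. On $|Z|\leq2L$, the power series of $J_{-\alpha}$ gives
\[
h(Z):=\Gamma(1-\alpha)\Bigl(\frac{W}{2}\Bigr)^{\alpha}J_{-\alpha}(W)
=1+\delta\Bigl(\frac{Z}{4}+\frac{Z^{2}}{32}\Bigr)+O(\delta^{2}).
\]
The function $g_{1}=J_{\alpha}/J_{-\alpha}$, which defines $\Psi_{1}$, satisfies
\[
\frac{dg_{1}}{dZ}=\frac{c_{\delta}Z^{1+\delta}}{h^{2}},\qquad
c_{\delta}=\alpha\Bigl(\frac{\delta}{4}\Bigr)^{\alpha}\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\sim\frac{\delta}{16}.
\]
Define a holomorphic function $g_{0}$ on $|Z|\leq2L$ by $g_{0}(0)=0$ and $dg_{0}/dZ=c_{\delta}L^{\delta}Z/h^{2}$. Let $\Psi_{0}$ be given by (\ref{spherical}) with $g=g_{0}$. Since $G$ is a multiple of $Z^{2}$, this metric has $R=0$ and
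\[
Q=\frac{h'}{Zh}-\frac{h''}{h}=\frac{\delta}{4Z}\bigl(1+O(\delta)\bigr).
\]
Thus it satisfies (iii), and $Q\neq0$ on $0<|Z|\leq2L$.

On $L\leq|Z|\leq2L$, both $g_{0}$ and $g_{1}$ are $O(\delta)$, so
\[
\log(\Psi_{1}/\Psi_{0})=-\delta\log|Z/L|+O(\delta^{2}).
\]
Fix a smooth function $\chi$ which is $0$ near $(-\infty,1]$ and $1$ near $[2,\infty)$. Join the two metrics by
\[
\log\Psi=\log\Psi_{0}+\chi(|Z|/L)\log(\Psi_{1}/\Psi_{0}).
\]
Since $(\log\Psi_{0})_{Z}=-1/(2Z)+O(\delta)$, formula (\ref{QR}) gives on this annulus
\[
\Bigl|Q-\frac{\delta}{4Z}\Bigr|+|R|\leq\frac{C\delta}{L^{2}}+O(\delta^{2}),
\]
where $C$ depends only on $\chi$. Choose $L$ large. Then $Q\neq0$ and $|R|\leq\eps|Q|$ for all small $\delta$. Moreover, $\delta\Psi$, $Q/\delta$ and $R/\delta$ converge smoothly on the annulus, and the first two limits have no zeros. By (\ref{ds}) and (\ref{H}), $ds^{2}$ converges smoothly to a Riemannian metric there, and $H-1=O(\delta)$. So all three properties hold for small $\delta$.
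\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is necessary by Proposition \ref{upper}. Assume that it holds, and take $U$ from Lemma \ref{height}. Fix $r>0$ so that the disks $|z|\leq2r$ around the marked points are disjoint and the formulas of that lemma hold on them. We construct a metric depending on a large number $t$.

We shall use the following condition, for suitable local coordinates which may depend on $t$:
\begin{enumerate}
\item[($*$)] $\Psi$ and $|Q|$ are bounded below by positive constants; $Q$ and $d\log\Psi$ are bounded with all derivatives; and $R=O(1/t)$ with all derivatives.
\end{enumerate}
Here all the constants are independent of $t$. Under ($*$) we have $R/Q=O(1/t)$. By (\ref{ds}), the induced metric is bounded below, and its Christoffel symbols are bounded with all derivatives. By (\ref{H}), $H-1$ and its covariant derivatives are $O(1/t)$. So for large $t$, all the required estimates hold wherever ($*$) holds. They also hold wherever $R\equiv0$ and $Q\neq0$.

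\smallskip
\emph{Step 1: the outer metric.} Away from the marked points, define
\begin{equation}\label{outer}
\frac{|dz|}{\Psi}=\frac{4t\,|u_{z}|\,|dz|}{\cosh(2tu)},
\end{equation}
where $U=|u|$ locally. This does not depend on the coordinate or on the sign of $u$. Cover the complement of the disks $|z|<r$ by finitely many charts $z$, and use the rescaled coordinate $\zeta=tz$ in each. In this coordinate,
\[
\log\Psi=\log\cosh(2tu)-\log(4|u_{z}|).
\]
Each $\zeta$-derivative of a fixed smooth function of $z$ contributes a factor $1/t$. Hence
\begin{align*}
\frac{\Psi_{\zeta\zeta}}{\Psi}&=4u_{z}^{2}+O(1/t),\\
(\log\Psi)_{\zeta\bar\zeta}&=\frac{4|u_{z}|^{2}}{\cosh^{2}(2tu)}+O(1/t)=\frac{1}{4\Psi^{2}}+O(1/t).
\end{align*}
Also $S(G)=O(1/t^{2})$ in this coordinate. Thus $Q=-4u_{z}^{2}+O(1/t)$ and $R=O(1/t)$, and ($*$) holds.

On a disk where $U=-\log|z|$, the metric (\ref{outer}) is (\ref{spherical}) with $g=z^{2t}$. There $R=0$ and $Q=(1-4t^{2})/(4z^{2})$. This is the complete end of a catenoid cousin, and we leave it unchanged.

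\smallskip
\emph{Step 2: the remaining disks.} At $p\in\mathcal{B}$, put
\[
W=tz^{v(p)/2},\qquad\alpha=m/v(p).
\]
At $p_{1}$, if $s>0$, put
\[
W=tz^{-s},\qquad\alpha=1/(2s).
\]
In both cases $W^{2}$ is single-valued, $tU=|\im W|$, and $G$ is a M\"obius transform of $W^{2\alpha}$. On $0<|z|\leq r$, we replace (\ref{outer}) by $|dW|/\Phi_{\alpha}(W)$. At an end with $m=2$, we use instead the function $\Phi$ and the exponent $\alpha$ of Lemma \ref{double}. These are fixed before $t$ is chosen, and that lemma gives the required estimates on the disk.

In the other cases, (\ref{besselQ}) shows that $R=0$ and that the Hopf differential is $dW^{2}$, which has no zeros on the punctured disk. We now examine the centers.

At $p\in\mathcal{B}$, the function $g$ is meromorphic in $z$ with a zero of order $m$, and the Hopf differential has order $v(p)-2$. If $p\in M$, this order is $m-1$, so the metric in (\ref{forms}) is Riemannian at $p$. By Theorem \ref{known} and the uniqueness of a surface with given fundamental forms, our surface extends across $p$ as a CMC-$1$ immersion. If $p$ is an end, the order is $m-3$. Then $ds$ is comparable to $|z|^{-2}|dz|$, and the end is complete. The same holds for $m=2$ by Lemma \ref{double} (iii).

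At $p_{1}$, if $s>0$, we have $ds=2\Phi_{\alpha}|dW|$ and $W\to\infty$. By (\ref{asym}), this end is complete too.

\smallskip
\emph{Step 3: the transition.} Consider the annulus $r\leq|z|\leq2r$ around a center of Step 2. There $|W|$ is comparable to $t$, and the metric (\ref{outer}) is $|dW|/E_{0}(W)$. Let $\tau=\tau(|z|)\in[0,1]$ be a fixed smooth function, equal to $1$ near $|z|=r$ and to $0$ near $|z|=2r$. With $b$ as in (\ref{asym}), put
\[
D=\sqrt{\bigl(1-\tau+\tau\sqrt{1+b^{2}}\,\bigr)^{2}-\tau^{2}b^{2}}\ \geq1,
\qquad
\Psi=\frac{(1-\tau)E_{0}+\tau\Phi_{\alpha}}{D}.
\]
The metric $|dW|/\Psi$ is single-valued, because $E_{0}$ and $\Phi_{\alpha}$ depend only on $W^{2}$. It joins the inner and outer metrics smoothly, because $D=1$ when $\tau=0$ or $\tau=1$.

Near any point of the annulus, choose the sign of $W$ so that $|\arg W|<2\pi/3$. We have the identity
\[
(1-\tau)E_{0}+\tau E_{b}=D\,E_{\tau b/D}.
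\]
So (\ref{asym}) gives, with all derivatives,
\[
\log\Psi=\log E_{\tau b/D}(W)+O(1/t).
\]
The $W$-derivatives of $\tau b/D$ are $O(1/t)$, and $S(G)=O(1/t^{2})$ in the coordinate $W$. By Example \ref{strip}, we get $Q=1+O(1/t)$ and $R=O(1/t)$, and ($*$) holds.

\smallskip
For large $t$, Lemma \ref{epstein} now gives an algebraic $\eps$-CMC-$1$ surface with hyperbolic Gauss map $G$ and with the stated bounds on $\nabla^{j}H$. No period condition arises, since the surface is determined pointwise by $G$, the metric and their derivatives. If $s=0$, then $\ord Q=m-3$ at every end, so all the ends are properly embedded. The total curvature of each end is, up to sign, the area of $4|dg|^{2}/(1+|g|^{2})^{2}$. It is finite because $g$ is meromorphic or equal to $z^{2t}$.
\end{proof}

The number $t$ tends to infinity as $\eps\to0$, and our surfaces do not converge on $M$. Thus the proof does not produce an exact CMC-$1$ surface with three exceptional values.

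\section{The Gauss map of complete harmonic surfaces in Euclidean $3$-space}
An immersion of a Riemann surface into $\R^{3}$ is \emph{harmonic} if its coordinate functions are harmonic. The conformal ones are the minimal surfaces. Complete harmonic immersions of finite total curvature were studied by Alarc\'on and L\'opez \cite{AL}. Weitsman and Xavier \cite{WX} showed that a complete minimal surface of total curvature $-12\pi$ cannot have three exceptional values. We start from Weierstrass data of this excluded type and remove their period by changing one coordinate.

Let $T$ be the torus $w^{3}=g^{3}-1$, with the holomorphic $1$-form $dz=dg/w^{2}$. Let $M$ be the complement of the three points $p_{\rho}=(g,w)=(\rho,0)$, $\rho^{3}=1$. Put
\[
h=\frac{g}{w^{2}},\qquad B=\frac{3\pi}{\operatorname{Area}(T,|dz|^{2})}.
\]

\begin{theorem}\label{harmonic}
The map
\begin{equation}\label{X}
X=\Bigl(\frac{1}{w}-\frac{\bar g}{\bar w},\ \ 2\re\int(h+B)\,dz\Bigr)\colon M\to\C\times\R=\R^{3}
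\end{equation}
is a well-defined complete harmonic immersion with negative Gaussian curvature and total curvature $-12\pi$. Its three ends are embedded and asymptotic to planes. Its Gauss map extends to a real analytic branched covering $T\to\Si^{2}$ of degree three, and omits on $M$ exactly the three values $(\rho,0)$, $\rho^{3}=1$.
\end{theorem}

\begin{proof}
Put $\omega=dz/w^{2}$. For $0\leq\sigma\leq B$, define on the universal cover of $M$
\[
X^{\sigma}=\re\int\bigl((1-g^{2})\omega,\ i(1+g^{2})\omega,\ 2(h+\sigma)\,dz\bigr).
\]
Then $X^{0}$ is the minimal immersion with Weierstrass data $(g,\omega)$. From $g^{2}dg=w^{2}dw$ we get $\omega=-d(g/w)$ and $g^{2}\omega=-d(1/w)$. So $X^{B}$ is (\ref{X}) up to translation.

\emph{Periods.} We have $h\,dz=dw/(gw^{2})$ and $dz=dw/g^{2}$, and near each end $g$ is a function of $w^{3}$. Hence $h$ has principal part $(z-z(p_{\rho}))^{-2}$ at $p_{\rho}$. It has no other poles, so it is a constant plus three translates of the Weierstrass $\wp$-function. By Legendre's relation, its period along a lattice vector $\lambda$ is $A\lambda-B\bar\lambda$ for some constant $A$. The automorphism $w\mapsto e^{2\pi i/3}w$ multiplies $dz$ by $e^{2\pi i/3}$ and $h\,dz$ by $e^{-2\pi i/3}$, so $A=0$. The periods $B(\lambda-\bar\lambda)$ of $(h+B)\,dz$ are therefore imaginary, and $X$ is well defined.

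\emph{Regularity.} Using $g\mapsto1/g$ and the mean value inequality, we get
\[
\operatorname{Area}(T)=3\int_{\C}|g^{3}-1|^{-4/3}\,dA
=6\int_{|g|<1}|g^{3}-1|^{-4/3}\,dA\geq6\pi.
\]
Thus $B\leq1/2$. The horizontal part of $dX^{\sigma}$ is $\bar\omega-g^{2}\omega$, which has rank two where $|g|\neq1$. Where $|g|=1$, it equals $-2ig\im(h\,dz)$. On its kernel, the vertical part is $2\re(1+\sigma/h)\,h\,dz$. This does not vanish, because
\[
|h|=|g^{3}-1|^{-2/3}\geq2^{-2/3}>\tfrac12\qquad(|g|=1).
\]
So every $X^{\sigma}$ is an immersion.

\emph{Exceptional values.} The first coordinate of $X^{\sigma}$ does not depend on $\sigma$, and its critical points in $M$ are the points with $g=-1$. At these points the unit normal of $X^{\sigma}$ is $\pm e_{1}$, where $e_{1}=(1,0)$. It is $-e_{1}$ for $\sigma=0$, and hence for all $\sigma$ by continuity. So the Gauss map $N$ of $X$ omits $e_{1}$. The automorphism $(g,w)\mapsto(\rho g,\rho^{-1}w)$ preserves $h$ and $dz$, and multiplies the horizontal part of $X$ by $\rho$. Therefore $N$ omits all three values $(\rho,0)$.

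\emph{Ends.} By this symmetry it suffices to consider $p_{1}$. Take $z(p_{1})=0$. Then
\[
2X_{z}=\Bigl(-\frac{2}{3}z+O(z^{4}),\ \frac{2i}{z^{2}}+O(z),\ \frac{2}{z^{2}}+O(1)\Bigr).
\]
Since $z^{2}X_{z}$ is holomorphic with value $(0,i,1)$ at $0$, the map $N$ extends real analytically to $p_{1}$. Its value there is $e_{1}$, as for $X^{0}$. Put $\xi=X_{3}-iX_{2}=-2/z+O(1)$. The end is a graph
\[
X_{1}=\mathrm{const}-\tfrac43\re\xi^{-2}+O(|\xi|^{-3})
\]
over the exterior of a disk, and the expansion may be differentiated. So the end is complete, embedded and asymptotic to a plane. Near $p_{1}$, the map $N$ is an orientation reversing branched covering of local degree three.

\emph{Curvature.} At a point of $M$, the height over the tangent plane is a non-constant harmonic function. In a centered coordinate it is $\re(az^{n})+O(|z|^{n+1})$ with $a\neq0$ and $n\geq2$. If $n=2$, the Gaussian curvature is negative at the point. If $n\geq3$, it is negative in a punctured neighborhood, and $N$ has a branch point of local degree $n-1$. Thus $N\colon T\to\Si^{2}$ is a branched covering. Its degree is three, because $p_{1}$ is the only preimage of $e_{1}$. By the Riemann--Hurwitz formula its total branching order is six, and the three ends account for all of it. Hence the curvature is negative on $M$, the total curvature is $-12\pi$, and every other value is attained.
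\end{proof}

\begin{remark}
For $\gamma\geq1$, a cyclic cover of $T$ of degree $\gamma$ which is totally branched over two of the ends and unbranched elsewhere has genus $\gamma$. Composing with $X$, we obtain complete negatively curved harmonic immersions of finite total curvature with three exceptional values in every positive genus.
\end{remark}

\end{document}
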